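# Zeno–anti-Zeno crossover in the exact dynamics of lattice bosons with localized dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field simulations by Roy and Saha [arXiv:1808.06505] indicate that the number of bosons lost through one site of a two-dimensional lattice can rise, fall and rise again as the dissipation $\gamma$ grows. We prove that this Zeno–anti-Zeno crossover occurs in the full Lindblad dynamics of the Bose-Hubbard model. Starting from the exact ground state at small $J/U$, we derive the loss curve for $\gamma\sim U$ as a sum of two Lorentzian terms, with errors independent of the lattice size. The loss has at least two maxima in $\gamma$ whenever the chemical potential $\mu$ exceeds $U$ by a fixed multiple of $J$. This includes the Mott lobes, where mean-field theory predicts a monotonic curve. For $\mu$ similarly far below $U$, the second maximum is absent at leading order. Near the first lobe we treat the limit of large coordination number $z$. There the crossover is a two-boson resonance, and it occurs for $|\mu-U/2|<zJ\phi/2$ when the order parameter $\phi$ is small.

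## I. Introduction

Controlled particle loss has become a tool for manipulating and probing quantum gases [1–3]. Its best known consequence is the Zeno effect, in which a sufficiently lossy region stops admitting particles. For a single lossy site in the Bose-Hubbard model, this gives a loss curve with one maximum. Such curves have been obtained for few-site systems [4,5] and, numerically, for chains [6,7].

Roy and Saha [8] found a richer dependence on the square lattice. In their Gutzwiller mean-field theory (GMFT) simulations at $\mu/U=0.5$, the loss is monotonic in the Mott phase and has one maximum deep in the superfluid. Close to the phase boundary it shows a Zeno–anti-Zeno crossover. They proposed this as a probe of the strongly correlated superfluid and asked for a check beyond GMFT. In this work we address three questions. Does the crossover exist in the exact dynamics? Where in the phase diagram does it occur? What causes it?

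The closest analytical work is that of Vidanović, Cocks and Hofstetter [9]. Within GMFT, they described the lossy site by the Drummond–Walls solution of a driven Kerr oscillator [10], with the drive taken from numerics. They obtained a Lorentzian rate proportional to the condensate density, and conjectured that the exact rate also involves the ordinary density. The $J^2/\gamma$ tail follows from formal adiabatic elimination [6,11], and its suppression by interactions is known as the nonlinear Zeno effect [4]. We know of no previous proof of a second maximum on an extended interacting lattice.

We obtain three results, none of which truncates the occupation numbers. Theorem 1 gives the strong-coupling loss curve in two dimensions, in the Mott lobes and in the superfluid strips between them. Theorem 2 proves the crossover for $\mu>U$. Theorem 3 treats the superfluid near the first lobe at large coordination number, and explains the narrow range of $\mu$ reported in Ref. [8].

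Section II defines the model and gives two a priori bounds. Section III contains the results and their proofs, and Sec. IV lists what remains open.

## II. Model and formalism

We consider an $L\times L$ lattice, $L\ge5$, with open or periodic boundaries, and the Hamiltonian

$$
K=T+\sum_j e(n_j),\qquad T=-J\sum_{\langle jk\rangle}(a_j^\dagger a_k+a_k^\dagger a_j),\qquad e(m)=\frac U2m(m-1)-\mu m ,
\tag{1}
$$

with $J,U>0$. We use the dimensionless parameters

$$
\lambda=J/U,\qquad x=\mu/U,\qquad g=\gamma/U,\qquad \tau=J^2t/U,
$$

and assume $-1/2\le x\le\bar x$ for an arbitrary fixed $\bar x$.

Let $\nu=\lfloor x+1/2\rfloor$ and $d(m)=[e(m)-\min e]/U$. Since $e(m+1)-e(m)=U(m-x)$, the two lowest on-site levels are $\nu$ and $\nu+1$. They have $d=0$ and $d=|x-\nu|$, in some order. Every other level has $d\ge1/2$, and $m^2\le C[1+d(m)]$ for all $m$. At small $\lambda$, the superfluid strips are the regions $|x-\nu|=O(\lambda)$ [12].

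The constants $C,c>0$ may change from line to line, and $\lambda$ is assumed smaller than such a constant. Until Sec. III C they depend only on $\bar x$ and, when Theorem 1 is used, on the chosen range of $g$. **They never depend on $L$.**

### A. One-body loss

The lossy site $0$ has four neighbours, denoted $j\sim0$. The state obeys

$$
\partial_t\rho=-i[K,\rho]+\gamma\left(a_0\rho a_0^\dagger-\tfrac12\{n_0,\rho\}\right).
\tag{2}
$$

Until Sec. III C, $\rho_0$ is an exact ground state of $K$ with definite particle number, so the evolution is finite dimensional. We write $\|A\|_t=\langle A^\dagger A\rangle_t^{1/2}$, while $\|A\|$ is the operator norm. The number of lost particles and its excess over the initial occupation $\bar n=\langle n_0\rangle_0$ are

$$
\Delta N=\gamma\int_0^t\langle n_0\rangle_s\,ds,\qquad X=\Delta N-\bar n .
$$

The origin is coupled to the rest of the lattice by $T_0=-J(a_0^\dagger b+b^\dagger a_0)$, where

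$$
b=\sum_{j\sim0}a_j=\sum_{m\ge1}b_m,\qquad b_m=\sqrt m\sum_{j\sim0}|m-1\rangle\langle m|_j .
$$

Let $K'$ be the Hamiltonian with the origin removed. A prime, $\langle\cdot\rangle'_s$, denotes an average in the state $e^{-iK's}(\mathrm{Tr}_0\rho_0)e^{iK's}$. This state does not depend on $\gamma$.

### B. Bounds on the occupations

**Lemma 1.** *If the mean energy of a state exceeds the ground-state energy of $K$ (or $K'$) by $\mathcal E$, then $\max_j\langle d(n_j)\rangle\le2\mathcal E/U+C\lambda$. In particular, for all $j$ and $s$,*

$$
\langle d(n_j)\rangle_0\le C\lambda,\qquad \langle d(n_j)\rangle'_s\le C\lambda .
\tag{3}
$$

*Proof.* Let the maximum $d_*$ be attained at $j$. Trace out site $j$ and put it in its lowest level. This lowers the on-site energy by $Ud_*$ and changes the hopping energy by at most $J\sum_{k\sim j}\langle n_j+n_k\rangle\le CJ(1+d_*)$. The new energy cannot lie below the ground-state energy. Hence $Ud_*\le\mathcal E+CJ(1+d_*)$, which gives the first claim.

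A product trial state shows that the ground-state energies satisfy $E_0\le E_0'+\min e$. Therefore $\langle K'\rangle_0\le E_0'+|\langle T_0\rangle_0|\le E_0'+CJ$. Since $\langle K'\rangle'_s$ is conserved, Eq. (3) follows. ∎

**Lemma 2.** *Let $M_r(t)=\max_j\langle(n_j+r)^r\rangle_t$. On a lattice of coordination number at most $z$, and for any $\gamma$, $M_r(t)\le M_r(0)e^{CrzJt}$. In the ground state of Eq. (1), $M_r(0)\le C_r$.*

*Proof.* For $u(m)=(m+r)^r$, set $v(m)=u(m+1)-u(m)\le3r(m+r)^{r-1}$. By the Cauchy–Schwarz and Hölder inequalities, one bond contributes at most

$$
2J|\langle a_k^\dagger v(n_j)a_j\rangle|\le J\langle n_kv(n_j)+n_jv(n_j-1)\rangle\le CrJM_r
$$

to $\partial_t\langle u(n_j)\rangle$. The loss term is nonpositive, so Grönwall's inequality gives the first claim.

In the ground state, $\langle A^\dagger[K,A]\rangle_0\ge0$ for every $A$. Taking $A=a_j^r$ gives

$$
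U\langle a_j^{\dagger r+1}a_j^{r+1}\rangle_0\le\mu\langle a_j^{\dagger r}a_j^r\rangle_0+J\sum_{k\sim j}|\langle a_j^{\dagger r}a_j^{r-1}a_k\rangle_0| .
$$

Thus $M_{r+1}(0)\le C_rM_r(0)$, and $M_1(0)\le C$ by Lemma 1. ∎

## III. Results and discussions

### A. Particle loss

Let $P$ project onto the states in which all four neighbours have occupation $\nu$ or $\nu+1$. Define the $\gamma$-independent weights

$$
A_m=\frac1t\int_0^t\langle Pb_m^\dagger b_mP\rangle'_s\,ds,\qquad m=\nu,\ \nu+1,
$$

with $A_0=0$.

**Theorem 1.** *Let $g$ lie in a fixed compact subset of $(0,\infty)$, and let $1/J\le t\le U/J^2$. Then*

$$
\Delta N=\bar n+\tau f(g)+O(\lambda+\tau^2),\qquad
f(g)=\frac{A_\nu\,g}{(\nu-1)^2+g^2/4}+\frac{A_{\nu+1}\,g}{\nu^2+g^2/4}.
\tag{4}
$$

The error is much smaller than $\tau$ throughout $1/J\ll t\ll U/J^2$.

To interpret the weights, put $h_j=|\nu\rangle\langle\nu|_j$, $S^-=\sum_{j\sim0}|\nu\rangle\langle\nu+1|_j$ and $S^+=(S^-)^\dagger$. Each term of $b_\nu$ leaves one identifiable neighbour at level $\nu-1$. Consequently

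$$
Pb_\nu^\dagger b_\nu P=\nu\sum_{j\sim0}h_jP,\qquad Pb_{\nu+1}^\dagger b_{\nu+1}P=(\nu+1)S^+S^-P,\qquad Pb_\nu^\dagger b_{\nu+1}P=0 .
\tag{5}
$$

On the range of $P$ we have four spins $1/2$, with $\sum_jh_j=2-S^z$ and $\max(0,2S^z)\le S^+S^-\le6$. Hence

$$
\sum_{j\sim0}h_j+S^+S^-\ge2 .
\tag{6}
$$

Together with Eq. (3), this gives for $\nu\ge1$

$$
A_\nu\le4\nu,\qquad A_{\nu+1}\le6(\nu+1),\qquad \frac{A_\nu}{\nu}+\frac{A_{\nu+1}}{\nu+1}\ge2-C\lambda .
\tag{7}
$$

*Mott phase.—* Let $x>0$ lie at distance $\delta$ from the integers, and let $\ell=\lceil x\rceil$ be the filling. By Eq. (3), a neighbour has occupation other than $\ell$ with probability $O(\lambda/\delta)$. Equations (4) and (5) then give

$$
\Delta N=\bar n+\frac{4\ell J^2\gamma\,t}{U^2(\ell-1)^2+\gamma^2/4}+O\!\left(\lambda+\tau^2+\frac{\lambda\tau}{\delta}\right).
\tag{8}
$$

GMFT gives $\ell(1-e^{-\gamma t})$ and misses the second term entirely. That term is set by the density, as conjectured in Ref. [9]. For $\ell=1$ it equals $16J^2t/\gamma$. For $\ell\ge2$ it *increases* up to $\gamma=2(\ell-1)U$.

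The reason is that an atom leaving an $\ell$-fold occupied neighbour for the empty origin must release the energy $(\ell-1)U$. Dissipation permits this by broadening the final level.

*Superfluid strips.—* Here both weights can be of order one. For $\nu\ge1$, the combination $A_\nu/\nu+A_{\nu+1}/(\nu+1)-4$ equals, up to $O(\lambda)$, the time average of the off-diagonal part of $S^+S^-$. It measures the coherence between distinct neighbours and is $O(\lambda/\delta)$ in a Mott lobe. The shape of the loss curve thus gives access to the coherence of the strongly correlated superfluid.

We now prove Theorem 1 in three steps.

*Step 1: the origin empties.* Let $\Omega=1+\sum_j2^{-|j|}n_j$, where $|j|$ is the lattice distance from the origin, and let

$$
Z(t)=\langle a_0^\dagger\Omega a_0\rangle_t=\langle n_0(\Omega-1)\rangle_t .
$$

The averages of $n_0$, $n_0^2$ and $n_0bb^\dagger$ are all at most $CZ$.

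Let $\mathcal E(t)=\langle K\rangle_t-E_0$ and $W(t)=1+\sup_{s\le t}\mathcal E(s)/U$. Lemma 1 gives $\langle n_j^2\rangle_t\le CW$. Since $\sum_j2^{-|j|}\le9$, also $\langle b^\dagger\Omega b\rangle_t\le C\langle\Omega^2\rangle_t\le CW$.

The loss contributes $-\gamma Z-\gamma\langle n_0(n_0-1)\rangle$ to $\dot Z$. For the hopping we use $i[T,a_0]=iJb$ and $\pm i[T,\Omega]\le4J\Omega$. This gives

$$
\dot Z\le-(\gamma-4J)Z+CJ\sqrt{ZW}\le-\frac\gamma2Z+C\frac{J^2}{\gamma}W,
$$

so $Z\le C(e^{-\gamma t/2}+\lambda^2W)$. The energy obeys

$$
\dot{\mathcal E}=\gamma\mu\langle n_0\rangle-\gamma U\langle n_0(n_0-1)\rangle-\frac\gamma2\langle T_0\rangle\le C\gamma U\left(e^{-\gamma t/2}+\lambda^2W\right).
$$

Since $\gamma\lambda^2t=g\tau$, Grönwall's inequality yields $W\le Ce^{C\tau}$. Thus for $\tau\le1$,

$$
\langle n_j^2\rangle_t\le C,\qquad Z(t)\le C(e^{-\gamma t/2}+\lambda^2).
\tag{9}
$$

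*Step 2: the origin follows its neighbours.* Define

$$
B=\sum_{m\ge1}\beta_mb_m,\qquad \beta_m=\frac{iJ}{\gamma/2-iU(m-1)},\qquad R=a_0-B .
$$

Because $|\beta_m|\le C\lambda/m$, each single-site term of $B$ has norm $O(\lambda)$. This remains true after multiplication on either side by $a_j$ or $a_j^\dagger$. Hence $\|B\|\le C\lambda$ and, by Eq. (9), $\|[T,B]\|_t\le CJ\lambda$.

Let $H=K+\mu\sum_jn_j$. As $R^\dagger R$ conserves the particle number, $y=\langle R^\dagger R\rangle_t$ obeys

$$
\dot y=2\,\mathrm{Re}\left\langle R^\dagger\left(i[H,R]-\tfrac\gamma2a_0\right)\right\rangle .
$$

We have $i[H,a_0]=iJb-iUn_0a_0$ and $i[H,b_m]=i[T,b_m]-iU(m-1)b_m$. With the above choice of $\beta_m$, the terms linear in $b_m$ cancel and

$$
i[H,R]-\tfrac\gamma2a_0=-\tfrac\gamma2R-i[T,B]-iUn_0a_0 .
$$

Since $\langle a_0^\dagger n_0a_0\rangle$ is real, the last term contributes at most $2U|\langle B^\dagger n_0a_0\rangle|\le2U\|B\|\,Z\le CJZ$. Therefore

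$$
|\dot y+\gamma y|\le CJ\left(\lambda\sqrt y+Z\right).
\tag{10}
$$

Equations (9) and (10) first give $y\le C(e^{-\gamma t/4}+\lambda^3)$. We next integrate Eq. (10), using $y(0)=\bar n+O(\lambda)$ and $y(t)=O(\lambda)$ for $t\ge1/J$. The result is $\gamma\int_0^ty\,ds=\bar n+O(\lambda)$.

In $n_0=(R+B)^\dagger(R+B)$, the cross terms contribute at most $2\gamma\|B\|\int_0^t\sqrt y\,ds\le C(\lambda+\tau\sqrt\lambda)$. Thus

$$
\Delta N=\bar n+\gamma\int_0^t\langle B^\dagger B\rangle_s\,ds+O(\lambda+\tau\sqrt\lambda).
\tag{11}
$$

*Step 3: the neighbours evolve as if the origin were absent.* The reduced state $\mathrm{Tr}_0\rho$ evolves under $K'$, with the source term $-i\,\mathrm{Tr}_0[T_0,\rho]$. The source consists of $J\,\mathrm{Tr}_0(b\rho a_0^\dagger)$, $J\,\mathrm{Tr}_0(b^\dagger a_0\rho)$ and their adjoints. Their trace norms are at most $J\|b\|_t\|a_0\|_t$ and $J\|b^\dagger a_0\|_t$, and both are at most $CJ\sqrt Z$.

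By Eq. (9), the reduced state therefore differs from the primed state by $O(\lambda+\tau)$ in trace norm. Since $\gamma t\|B\|^2\le C\tau$, using the primed state in Eq. (11) costs $O(\tau\lambda+\tau^2)$.

By Eq. (3), replacing $B^\dagger B$ with $PB^\dagger BP$ costs a further $O(\tau\sqrt\lambda)$. Equation (5) removes the cross terms, and $\gamma t|\beta_m|^2=\tau g/[(m-1)^2+g^2/4]$. Finally $2\tau\sqrt\lambda\le\lambda+\tau^2$, which proves Eq. (4). ∎

### B. Zeno–anti-Zeno crossover

**Theorem 2.** *Fix $\bar x>1$ and $0<\epsilon<1$. There is a constant $C_*$ such that, for every $L$ and whenever*

$$
U+C_*J\le\mu\le\bar xU,\qquad \frac{C_*}{J}\le t\le\frac{U}{C_*J^2},
\tag{12}
$$

*there are strengths $\gamma_1<\gamma_2<\gamma_3<\gamma_4$ with*

$$
X(\gamma_1)\ge\tau,\qquad X(\gamma_2)\le\epsilon\tau,\qquad X(\gamma_3)\ge\tau,\qquad X(\gamma_4)\le\epsilon\tau .
$$

*Here $\gamma_1$ is a fixed multiple of $J$, $\gamma_2$ and $\gamma_4$ are fixed multiples of $U$, and $\gamma_3=2\nu U$. Since $X(0)=-\bar n$, the loss has at least two local maxima in $\gamma$.*

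The contrast $1/\epsilon$ is arbitrary. At the largest allowed time, the heights of the maxima are bounded below independently of $J/U$ and $L$.

The first maximum lies outside the range of Theorem 1, so we treat it separately.

**Lemma 3.** *Let $\nu\ge1$. There are constants $G,c_1>0$ such that $X\ge c_1$ for $\gamma=GJ$, all $t\ge1/J$ and all sufficiently small $\lambda$.*

*Proof.* Since $\Delta N$ increases with time, it suffices to consider $t_1=3\gamma^{-1}\ln G$, which is below $1/J$ for large $G$. Let $I=iJ(a_0^\dagger b-b^\dagger a_0)$ be the current into the origin. From $\partial_t\langle n_0\rangle=\langle I\rangle-\gamma\langle n_0\rangle$ we get

$$
X(t_1)=-\bar nG^{-3}+\int_0^{t_1}w(t)\langle I\rangle_t\,dt,\qquad w(t)=1-e^{-\gamma(t_1-t)} .
\tag{13}
$$

*Expansion in the hopping.* Let $\Phi_t$ be the Heisenberg evolution at $J=0$. Applying Duhamel's formula twice gives, for $t\le1/J$,

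$$
\langle I\rangle_t=\langle\Phi_tI\rangle_0+\int_0^t\big\langle\Phi_s\,i[T,\Phi_{t-s}I]\big\rangle_0\,ds+O(J^3t^2).
\tag{14}
$$

The remainder is uniform in $U$ and $\gamma$, for the following reason. Let $\mathcal N$ count the atoms within distance three of the origin. Say that an operator has order $r$ if it is a sum of boundedly many terms $O$, each producing a fixed shift of these occupations, with $O^\dagger O\le C(1+\mathcal N)^{2r}$.

The operator $I/J$ has order one, and a commutator with $T/J$ raises the order by one. The map $\Phi_t$ preserves supports and shifts. It is unital and completely positive, and the loss only lowers $\mathcal N$. Hence $(\Phi_tO)^\dagger\Phi_tO\le\Phi_t(O^\dagger O)\le C(1+\mathcal N)^{2r}$, so $\Phi_t$ preserves the order. The remainder is thus a double time integral of $J^3$ times an operator of order three, which Lemma 2 bounds.

*Resonant terms.* Now fix $G$ and let $\lambda$ be small. Let $\Pi$ restrict all sites within distance two of the origin to the levels $\nu,\nu+1$. By Eq. (3), Lemma 2 and the Cauchy–Schwarz inequality, replacing $\rho_0$ with $\tilde\rho=\Pi\rho_0\Pi$ in Eq. (14) changes Eq. (13) by $O(\sqrt\lambda)$. Only occupations up to $\nu+2$ on these sites then occur, so the calculation has a fixed finite dimension.

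Write $a_0=\sum_kL_k$ with $L_k=\sqrt k\,|k-1\rangle\langle k|_0$. In the interaction picture, the terms $L_k\rho L_l^\dagger$ with $k\ne l$ oscillate at frequency $U(k-l)$. An integration by parts removes them, with an error at most $C_G\lambda$. We denote the resulting evolution by $\bar\Phi_t$. It acts on the populations of the origin as pure decay, and it damps $|k\rangle\langle l|_0$, $k\ne l$, at rate $\gamma(k+l)/2$.

Components of $I$ or $T$ that change the on-site energy oscillate in $t-s$ or in $s$ at a nonzero multiple of $U$. They drop out of Eq. (13) in the same way.

Put $r_m=|m\rangle\langle m-1|_0\,b_m$. The resonant parts of $T_0$ and $I$ are $-J\sum_m\sqrt m\,(r_m+r_m^\dagger)$ and $\sum_mI_m$, where

$$
I_m=iJ\sqrt m\,(r_m-r_m^\dagger),\qquad \bar\Phi_uI_m=e^{-\kappa_mu}I_m,\qquad \kappa_m=\gamma(m-\tfrac12).
$$

With $p_m=|m\rangle\langle m|_0$, the resonant part of $i[T,I_m]$ is

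$$
2J^2m\left(p_{m-1}b_m^\dagger b_m-p_mb_mb_m^\dagger\right)+Y_m+(\text{terms changing }n_0\text{ by two}).
\tag{15}
$$

Here $Y_m$ comes from the outer bonds and connects $n_0=m-1$ with $n_0=m$.

The only coherence of $\tilde\rho$ at the origin is between $\nu$ and $\nu+1$, and the averaged evolution creates no other. So the last term in Eq. (15) drops out, and $Y_{\nu+1}$ is the only $Y_m$ that contributes. The diagonal terms survive only for $m=\nu$ and $m=\nu+1$.

*Positivity.* The remaining averages are taken in $\tilde\rho$. Define the nonnegative numbers

$$
\alpha_1=\langle p_\nu S^+S^-\rangle,\qquad \alpha_2=\langle p_{\nu+1}S^+S^-\rangle,\qquad \alpha_3=\langle p_{\nu+1}S^-S^+\rangle .
$$

Since $\rho_0$ commutes with $K$, we have $\langle I\rangle_0=0$ and $\langle i[T,I_{\nu+1}]\rangle_0=0$. The first identity, with $\Pi I\Pi=\Pi I_{\nu+1}\Pi$, makes the contribution of the first term of Eq. (14) $O(\sqrt\lambda)$. The second gives

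$$
\langle Y_{\nu+1}\rangle=-2J^2(\nu+1)^2(\alpha_1-\alpha_3)+O(J^2\sqrt\lambda).
$$

The contribution of $m=\nu+1$ to $\langle I\rangle_t$ is at most $C(J^2/\gamma)e^{-\gamma t}$ in modulus. We may therefore set $w=1$ and $t_1=\infty$ in it, with an error $O(G^{-5}\ln G)$.

Under pure decay, the mean time spent at level $k\ge1$ is $1/(\gamma k)$, starting from any level at or above $k$. The operator $Y_{\nu+1}$ decays at rate $\kappa_{\nu+1}$. The contribution of $m=\nu+1$ to Eq. (13) is thus

$$
\begin{aligned}
&\frac{2J^2(\nu+1)^2}{\gamma\kappa_{\nu+1}}\left[\frac{\alpha_1+\alpha_2}{\nu}-\frac{\alpha_3}{\nu+1}-\frac{\alpha_1-\alpha_3}{\nu+1/2}\right]\\
&\quad=\frac{2J^2(\nu+1)^2}{\gamma\kappa_{\nu+1}}\left[\frac{\alpha_1}{\nu(2\nu+1)}+\frac{\alpha_2}{\nu}+\frac{\alpha_3}{(\nu+1)(2\nu+1)}\right]\ge\frac{c}{G^2}\langle S^+S^-\rangle .
\end{aligned}
$$

For $m=\nu$, the integrand in Eq. (14) is $2J^2\nu^2e^{-\kappa_\nu(t-s)}\langle(\bar\Phi_sp_{\nu-1})\sum_jh_j\rangle$, which is nonnegative. Keep only the region $1\le\gamma s\le2$, $\gamma(t-s)\le1$. There $w\ge1/2$, and $\bar\Phi_sp_{\nu-1}\ge c$ on the levels $\nu,\nu+1$. This term therefore contributes at least $cG^{-2}\langle\sum_jh_j\rangle$.

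Adding the two contributions and using Eq. (6), we find

$$
X(t_1)\ge cG^{-2}-CG^{-3}\ln^3G-C_G\sqrt\lambda .
$$

The lemma follows by choosing first $G$ large and then $\lambda$ small. ∎

*Proof of Theorem 2.* Here $\nu\ge1$, and Eq. (7) gives $f(2\nu)\ge2-C\lambda$ and $f(g)\le C/g$. For $\nu\ge2$ it also gives $f(g)\le Cg$. For $\nu=1$, Eq. (3) gives $A_1\le C\lambda/(x-1)\le C/C_*$, so that $f(g)\le Cg+C/(C_*g)$.

Choose $g_2$ small and $g_4$ large, so that $Cg_2$ and $C/g_4$ are below $\epsilon/3$. Apply Theorem 1 on $[g_2,g_4]$. Under Eq. (12), its error is at most $C\tau/C_*$. For large $C_*$, this proves the claims at $\gamma_2=g_2U$, $\gamma_3=2\nu U$ and $\gamma_4=g_4U$.

Equation (12) also forces $\lambda\le C_*^{-2}$ and $\tau\le C_*^{-1}$. For large $C_*$, Lemma 3 then applies at $\gamma_1=GJ<\gamma_2$, with $c_1\ge\tau$. ∎

*Location of the threshold.—* For $\nu=1$, set $v=g^2/4$. Then $f'(g)$ has the sign of $A_2v(1-v)/(1+v)^2-A_1$. The maximum of $v(1-v)/(1+v)^2$ is $1/8$, so $f$ has an increasing part if and only if

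$$
A_2>8A_1 .
\tag{16}
$$

If $\mu\le U-C_*J$, Eq. (3) gives $A_2\le C/C_*$ and $A_1\ge4-C/C_*$, and Eq. (16) fails. For $\nu=0$ we simply have $f=4A_1/g$. Thus, at leading order, the maximum at $\gamma\sim U$ appears within a distance $O(J)$ of $\mu=U$.

*Close to the superfluid–Mott boundary.—* The crossover extends into the hole-doped superfluid below the second lobe. Suppose that $\nu=1$ and $\langle n_j\rangle_0\ge2-\delta$ on every site. Then $h(s)=\max_j\langle h_j\rangle'_s$ satisfies $h(0)\le\delta+C\lambda$.

In $\partial_s\langle h_j\rangle'_s$, the exchange of occupations 1 and 2 across a bond contributes at most $CJh$. Every other process involves a level outside $\{1,2\}$, and contributes at most $CJ\sqrt\lambda$ by Eq. (3) and the Cauchy–Schwarz inequality. Hence $A_1\le C(\delta+\sqrt\lambda)e^{CJt}$.

The proof of Theorem 2 used the lower bound on $\mu$ only to ensure that $\nu\ge1$ and that $A_1$ is small. Its conclusion therefore also holds here, at $t=C_*/J$, for small enough $\delta$ and $\lambda$.

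### C. Long-time dynamics near the first lobe

The crossover of Ref. [8] was seen at $\mu=U/2$ and moderate $J/U$, where Theorem 2 does not apply. We treat this regime on the torus $(\mathbb Z/L\mathbb Z)^D$, $L\ge3$, letting $z=2D\to\infty$ at fixed $zJ$.

As in Ref. [8], the initial state is now a Gutzwiller product state. Every site is in the ground state $\psi$ of

$$
H_F=e(n)-F(a+a^\dagger),\qquad F=zJ\phi>0,\qquad \phi=\langle\psi|a|\psi\rangle .
$$

The evolution is still the exact one, Eq. (2). Small $\xi=2F/U$ corresponds to the onset of superfluidity.

**Theorem 3.** *(a) For every $\gamma>0$,*

$$
\lim_{t\to\infty}\lim_{D\to\infty}\frac{\Delta N}{t}=\Gamma(\gamma)=\frac\gamma2\,\frac{\sum_{k\ge0}kw_k}{\sum_{k\ge0}w_k},\qquad
w_k=\frac{(2\xi^2)^k}{k!\prod_{l=0}^{k-1}[(l-2x)^2+g^2]} ,
\tag{17}
$$

*and the inner limit is uniform in $L$.*

*(b) Let $\mu=U/2-\theta F$ with fixed $|\theta|<1/2$. For sufficiently small $\xi$, $\Gamma$ has at least two local maxima in $\gamma$.*

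The expression in Eq. (17) is $\gamma$ times the Drummond–Walls occupation [10], which Ref. [9] applied to this problem within GMFT. Part (a) derives it from the many-body dynamics, with the drive fixed by the initial state. The proof adapts the moment method of Farhat, Périce and Petrat [13], which builds on Pickl's counting method [14].

*Proof of (a).* Fix a time interval. Constants may now depend on it and on $U,\mu,\gamma,zJ$, but not on $D$ or $L$. The Fock coefficients of $\psi$ decay faster than exponentially, so $M_r(0)\le(Cr)^r$. By Lemma 2, $M_r(t)\le(Cr)^r$ as well. Hence $\langle n_j\mathbf 1_{n_j>M}\rangle_t\le Ce^{-cM}$.

Put $\delta_j=z^{-1}\sum_{k\sim j}a_k-\phi$. The terms of $K$ that involve site $j$ are $H_{F,j}-zJ(a_j^\dagger\delta_j+\delta_j^\dagger a_j)$. Let $\pi_j=|\psi\rangle\langle\psi|_j$, $q_j=1-\pi_j$ and $q(t)=\max_{j\ne0}\langle q_j\rangle_t$. We claim that, for all $j$ and $M\ge1$,

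$$
\|\delta_j\|_t^2+\|\delta_j^\dagger\|_t^2\le C\left(Mq+e^{-cM}+1/z\right).
\tag{18}
$$

Since $[\delta_j,\delta_j^\dagger]=1/z$, it suffices to bound $\|\delta_j\|_t$. If the origin is a neighbour of $j$, it contributes $O(1/z)$ to this norm. For the other neighbours, write $a_k-\phi=(a_k-\phi)q_k+\zeta_k$, where $\zeta_k=q_ka_k\pi_k$ is bounded.

Splitting at $n_k=M$ gives $\|(a_k-\phi)q_k\|_t^2\le C(Mq+e^{-cM})$. For $k\ne l$, we have $|\langle\zeta_k^\dagger\zeta_l\rangle|=|\langle\zeta_l\zeta_k^\dagger\rangle|\le Cq$. The terms with $k=l$ contribute $O(1/z)$ to $\|z^{-1}\sum_k\zeta_k\|_t^2$. This proves Eq. (18).

For $j\ne0$, $q_j$ commutes with $H_{F,j}$ and is unaffected by the loss. Also $[a_j^\dagger,q_j]=\pi_ja_j^\dagger q_j-q_ja_j^\dagger\pi_j$. Therefore

$$
\partial_t\langle q_j\rangle\le C\sqrt q\left(\|\delta_j\|_t+\|\delta_j^\dagger\|_t\right)\le C\sqrt M\,q+C(e^{-cM}+1/z).
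$$

With $q(0)=0$ and $M=c^{-1}\ln z$, Grönwall's inequality gives $q\le Ce^{C\sqrt{\ln z}}/z$. By Eq. (18), $\|\delta_0\|_t$ and $\|\delta_0^\dagger\|_t$ tend to zero.

The reduced state of the origin obeys the single-site master equation with Hamiltonian $H_F$ and loss $\gamma$, up to a source term. As in Step 3 of Sec. III A, the trace norm of the source is at most $C(\|\delta_0\|_t+\|\delta_0^\dagger\|_t)$. The reduced state thus converges to that of a driven Kerr oscillator, and the moment bounds give convergence of $\Delta N$.

It remains to take $t\to\infty$ for the oscillator. Its factorial moments $m_r=\langle a^{\dagger r}a^r\rangle$ satisfy

$$
\dot m_r\le-\gamma rm_r+2rF\sqrt{m_rm_{r-1}} .
$$

They stay bounded, and $\limsup_{t\to\infty}m_r\le(2F/\gamma)^{2r}$. Approximation in trace norm shows that every stationary state obeys the same bound. The time-averaged states are precompact and their limit points are stationary, so it suffices to show that the stationary state is unique.

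If it were not, the positive and negative parts of the difference of two stationary states would give two stationary states with orthogonal supports. Let $u$ and $v$ be eigenvectors in these supports. The quantum-jump expansion of a stationary state is a sum of positive terms, so $a^ku$ and $a^kv$ remain in their respective supports. Hence $\langle u|a^{\dagger k}a^l|v\rangle=0$ for all $k,l$. Now

$$
|m\rangle\langle m'|=\frac1{\sqrt{m!\,m'!}}\sum_{k\ge0}\frac{(-1)^k}{k!}a^{\dagger m+k}a^{m'+k},
$$

and this series converges absolutely between $u$ and $v$ by the moment bound. So $\langle u|m\rangle\langle m'|v\rangle=0$ for all $m,m'$, which is impossible.

The occupation of the stationary state is $\langle n\rangle=\sum_kkw_k/(2\sum_kw_k)$ [10]; see also Eq. (5) of Ref. [9]. This proves (a).

*Proof of (b).* For $1/4\le x\le3/4$, we have $w_1=O(\xi^2)$ and $w_{k+1}/w_k=O(\xi^2)$ for $k\ge2$, uniformly in $g$. Only $w_2/w_1$ can be large. With $\eta=1-2x=\theta\xi$, Eq. (17) becomes

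$$
\frac\Gamma U=\frac{g\xi^2(\eta^2+g^2+2\xi^2)}{(4x^2+g^2)(\eta^2+g^2)+2\xi^4}\left[1+O(\xi^2)\right].
\tag{19}
$$

At $g=\xi u$ with fixed $u>0$,

$$
\frac{\Gamma}{U\xi^3}\longrightarrow u\left(1+\frac{2}{\theta^2+u^2}\right)\qquad(\xi\to0).
\tag{20}
$$

For $\theta\ne0$, the smallest slope of this function is $1-1/(4\theta^2)$, attained at $u^2=3\theta^2$. For $\theta=0$, it decreases on $u<\sqrt2$. It therefore has a decreasing part exactly when $|\theta|<1/2$.

On the other hand, $\Gamma\simeq U\xi^2/2\gg U\xi^3$ at $g=1$, and $\Gamma\to0$ at both $g\to0$ and $g\to\infty$. There is thus one maximum on each side of the dip. ∎

At $\mu=U/2$, Eq. (19) gives the following leading-order positions and heights:

| | $\gamma$ | $\Gamma$ |
|---|---|---|
| first maximum | $4\sqrt2\,F^2/U$ | $2\sqrt2\,F^2/U$ |
| minimum | $2\sqrt2\,F$ | $16\sqrt2\,F^3/U^2$ |
| second maximum | $U$ | $2F^2/U$ |

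The mechanism is the degeneracy $e(0)=e(2)$ at $\mu=U/2$, the analogue of a two-photon resonance in a Kerr cavity [15]. An emptied site is refilled by *pairs* of condensate atoms, with an amplitude of order $F^2/U$. Dissipation first suppresses this channel through the Zeno effect. It then opens the single-atom channel, which is detuned by $\mu$.

The dip disappears from Eq. (20) once $|\mu-U/2|\ge F/2$. The simulations of Ref. [8] were made exactly at the resonance, and found the crossover only in a narrow range of $\mu$. Theorem 3 accounts for this observation, although its application to $z=4$ is an interpretation and not a proof.

## IV. Conclusions

We have shown that the Zeno–anti-Zeno crossover is a property of the exact Bose-Hubbard dynamics with localized loss, and that it has two distinct origins. In two dimensions at strong coupling, interactions block the refilling of the emptied site for $\mu>U$, and dissipation of order $U$ lifts the blockade. This happens in Mott and superfluid states alike, so the crossover alone does not identify a superfluid. The coherence is instead encoded in the two weights of Eq. (4). Near the first lobe at large coordination number, the crossover comes from a two-boson resonance at $\mu=U/2$.

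We have not computed the constants in Theorems 1 and 2. These theorems do not reach times much longer than $U/J^2$, or the tip of the first lobe in two dimensions. Extending Eq. (8) to longer times would require showing that the emitted holes escape from the lossy site, and is a natural next step.
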